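\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{claim}{Claim}
\numberwithin{equation}{section}

\title{Dense graphs with given odd girth:\\ a short proof of the M\"obius ladder theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Answering a question of Messuti and Schacht, Lu and Wang recently proved that an $n$-vertex graph with odd girth at least $2k+1$ and minimum degree greater than $\frac{4n}{6k-1}$ admits a homomorphism to the M\"obius ladder on $4k$ vertices.

We give a short, self-contained proof of this theorem for all $k\ge2$. The degree condition is used only to find, for a list of $6k-1$ vertices with repetitions allowed, a vertex adjacent to five of its entries.
\end{abstract}

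\section{Introduction}

All graphs in this paper are finite and simple. A graph $G$ is {\it homomorphic} to a graph $H$ if some map $V(G)\to V(H)$ sends edges to edges. The {\it odd girth} of $G$ is the least length of an odd cycle in $G$, and is infinite if $G$ is bipartite. The {\it M\"obius ladder} $M_{4k}$ consists of a cycle $v_0v_1\ldots v_{4k-1}v_0$ and its $2k$ {\it diagonals} $v_iv_{i+2k}$. It is $3$-regular and contains the cycle $C_{2k+1}$.

Let $G$ have $n$ vertices and odd girth at least $2k+1$. By a theorem of Andr\'asfai, Erd\H{o}s and S\'os~\cite{AES}, $G$ is bipartite once $\delta(G)>\frac{2n}{2k+1}$. For $k=2$, the structure of $G$ at smaller degrees was described by H\"aggkvist~\cite{H}, Jin~\cite{J}, and Chen, Jin and Koh~\cite{CJK}. For $k=3$, H\"aggkvist and Jin~\cite{HJ} found a homomorphism to $C_7$ when $\delta(G)>\frac n4$, Brandt and Ribe-Baumann~\cite{BR} found one to $M_{12}$ when $\delta(G)>\frac{4n}{17}$, and Letzter and Snyder~\cite{LS} covered the whole range $\delta(G)>\frac n5$. For general $k$, Messuti and Schacht obtained the next step after bipartiteness.

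\begin{thm}[\cite{MS}]\label{thm:MS}
Let $k\ge2$. If an $n$-vertex graph $G$ has odd girth at least $2k+1$ and $\delta(G)>\frac{3n}{4k}$, then $G$ is homomorphic to $C_{2k+1}$.
\end{thm}

They suggested that $M_{4k}$ should serve as the target down to degree $\frac{4n}{6k-1}$, and Lu and Wang confirmed this.

\begin{thm}[\cite{LW}]\label{thm:main}
Let $k\ge2$. If an $n$-vertex graph $G$ has odd girth at least $2k+1$ and $\delta(G)>\frac{4n}{6k-1}$, then $G$ is homomorphic to $M_{4k}$.
\end{thm}

The proof in~\cite{LW} is, to our knowledge, the only one so far. It analyzes a family of subdivisions of $K_4$ called tetrahedra, excludes two induced subgraphs on eight vertices, invokes a structural result from~\cite{MS}, and ends with a case analysis around a maximal blow-up of $M_{4k}$.

In this paper, we prove Theorem~\ref{thm:main} without these steps and without quoting any earlier result. There are two main simplifications. First, we count neighbors in lists of vertices rather than in subgraphs, so we never have to determine how our paths intersect. Second, we show that just two nonconsecutive diagonals of a closed walk of length $4k$ force all the others. A single count produces two such diagonals, and this replaces the analysis of tetrahedra.

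Several ingredients come from earlier work. The use of maximality to create $(2k+1)$-cycles, and the three cycles with which Section~\ref{sec:one} starts, are taken from Messuti and Schacht~\cite{MS}. The idea of forcing one diagonal from the previous one by an extra path is due to Lu and Wang~\cite[Lemma~3.1]{LW}. Our Lemmas~\ref{lem:two}, \ref{lem:frame} and~\ref{lem:one} are variants of their Lemmas~2.1--2.2, 3.2 and~4.4, respectively. Conditions on lists with repetitions, and the scheme of showing that every vertex is a twin of a vertex of a fixed subgraph, appear for triangle-free graphs in the work of \L uczak, Polcyn and Reiher~\cite{LPR}.

\subsection{Organization and Notation}

Section~\ref{sec:lemmas} contains two lemmas on $(2k+1)$-cycles. Sections~\ref{sec:frames} and~\ref{sec:one} give two ways of finding a copy of $M_{4k}$. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}, and Section~\ref{sec:remarks} records two by-products.

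\vspace{2mm}

Fix $k\ge2$. As in~\cite{LW}, let $\mathcal G_{n,k}$ consist of the graphs that satisfy the hypotheses of Theorem~\ref{thm:main} and are {\it maximal}, in the sense that any new edge would create an odd cycle of length less than $2k+1$. Adding edges preserves the degree condition, so it suffices to treat these graphs. {\it Until the end of Section~\ref{sec:proof}, we work in a fixed graph $G\in\mathcal G_{n,k}$.} We write $u\sim v$ if $uv\in E(G)$.

The graph $G$ has no odd closed walk of length less than $2k+1$, and hence every closed walk of length $2k+1$ is a cycle. By maximality, $G$ is connected. Beyond this, we need only two facts.

\begin{itemize}
\item[(F1)] {\it For every list of $6k-1$ vertices, not necessarily distinct, some vertex is adjacent to at least five entries of the list.}
\item[(F2)] {\it Every walk $abcd$ with $a\not\sim d$ is a subpath of a $(2k+1)$-cycle.}
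\end{itemize}
Fact (F1) holds because the degrees of the entries sum to more than $4n$. In (F2) we have $a\ne d$, as $G$ has no triangle. Maximality then gives an $(a,d)$-path of even length at most $2k-2$. With $abcd$ it forms an odd closed walk of length at most $2k+1$, which must be a $(2k+1)$-cycle.

Indices on a closed walk are read modulo its length. A vertex $y$ is a {\it substitute} for the term $a_i$ of a walk if $y\sim a_{i-1}$ and $y\sim a_{i+1}$; we allow $y=a_i$. Replacing a vertex of a $(2k+1)$-cycle by a substitute gives a closed walk of the same length, and so again a $(2k+1)$-cycle.

\section{Two lemmas on $(2k+1)$-cycles}\label{sec:lemmas}

The first lemma collects the consequences of the odd girth condition that we need.

\begin{lem}\label{lem:two}
Let $A=a_0a_1\ldots a_{2k}a_0$ and $B=b_0b_1\ldots b_{2k}b_0$ be cycles in $G$. The following hold, with congruences taken modulo $2k+1$.
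\begin{itemize}
\item[(i)] Every vertex has at most two neighbors on $A$, and a vertex with two is a substitute for some $a_i$.
\item[(ii)] Suppose that $a_0=b_0$ and $a_{2k}=b_{2k}$. If $a_i=b_j$, then $j\equiv i$. If $a_i\sim b_j$, then $j\equiv i\pm1$ or $j\equiv 2k-i$.
\item[(iii)] Suppose that $a_s=b_s$ for $s=0,1,2$. If $a_i\sim b_j$, then $j\equiv i\pm1$.
\end{itemize}
\end{lem}

\begin{proof}
Distances along a $(2k+1)$-cycle are equal to distances in $G$. Indeed, a path between two of its vertices that is shorter than both arcs would form, with one of them, an odd closed walk of length less than $2k+1$. Since $G$ has no triangle, any two neighbors of a vertex on $A$ are therefore at distance two along $A$. No three vertices of an odd cycle are pairwise at distance two, so (i) follows.

Now suppose that $a_s=b_s$. We claim that
\begin{align}
a_i=b_j&\quad\Longrightarrow\quad j\equiv i\ \text{ or }\ i+j\equiv 2s,\label{eq:equal}\\
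a_i\sim b_j&\quad\Longrightarrow\quad j\equiv i\pm1\ \text{ or }\ i+j\equiv 2s\pm1.\label{eq:adjacent}
\end{align}
Shift the indices so that $s=0$, and take $-k\le i,j\le k$. Then $a_i$ and $b_j$ have distances $|i|$ and $|j|$ from $a_0$, which gives~\eqref{eq:equal}. If $a_i\sim b_j$, then either these distances differ by one, or they are equal and there is a closed walk of length $2|i|+1$. In the latter case $|i|=|j|=k$, so $|j|\equiv-|i|-1$. Both cases give~\eqref{eq:adjacent}.

For (ii), use $s=-1$ and $s=0$. The sum $i+j$ cannot be congruent to both $-2$ and $0$, and the only residue common to $\{-3,-1\}$ and $\{-1,1\}$ is $-1\equiv2k$. For (iii), use $s=0,1,2$, and note that no residue is common to $\{-1,1\}$, $\{1,3\}$ and $\{3,5\}$.
\end{proof}

The second lemma applies (F1) to three $(2k+1)$-cycles through one edge.

\begin{lem}\label{lem:three}
Let $uv\in E(G)$, and take three $(u,v)$-paths of length $2k$, each with its positions numbered $0,\ldots,2k$ starting from $u$. Then there are a vertex $y$ and an index $2\le i\le2k-2$ such that $y$ is a substitute at position $i$ on two of the paths and is adjacent to an inner vertex of the third.
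\end{lem}

\begin{proof}
List $u$, $v$ and the inner vertices of each path. There are $2+3(2k-1)=6k-1$ entries, so some vertex $y$ is adjacent to five of them. Each path forms a $(2k+1)$-cycle with $uv$, and so contains at most two neighbors of $y$. If $y$ were adjacent to $u$ or $v$, it would thus be adjacent to at most four entries. Hence $y$ has two inner neighbors on each of two paths, and at least one on the third. On each of the first two paths, $y$ is a substitute at a position in $\{2,\ldots,2k-2\}$. After making both replacements, we see from Lemma~\ref{lem:two}(ii) that the two positions are equal.
\end{proof}

\section{Closed walks of length $4k$ with two diagonals}\label{sec:frames}

For a closed walk $R=v_0v_1\ldots v_{4k-1}v_0$, possibly with repeated vertices, let
\[
D(R)=\{s\in\mathbb Z_{2k}: v_s\sim v_{s+2k}\}.
\]
Each $s\in D(R)$ splits $R$ into two {\it halves} $v_sv_{s+1}\ldots v_{s+2k}$ and $v_sv_{s-1}\ldots v_{s-2k}$. Each half forms a $(2k+1)$-cycle with the edge $v_sv_{s+2k}$.

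We call $R$ a {\it frame} if there are $s,t\in D(R)$ with $s-t\notin\{0,1,-1\}$ in $\mathbb Z_{2k}$, and a {\it ladder} if $D(R)=\mathbb Z_{2k}$. Any two positions of a ladder lie in a common half. So a ladder has $4k$ distinct vertices, and we regard it, with its diagonals, as a copy of $M_{4k}$.

\begin{lem}\label{lem:frame}
Every frame in $G$ is a ladder.
\end{lem}

\begin{proof}
Call a frame $R$ {\it narrow} if $D(R)$ is contained in a set of three consecutive residues, and {\it wide} otherwise. Ladders are wide, since $2k\ge4$. In the two claims below, $R=v_0\ldots v_{4k-1}v_0$ is an arbitrary frame.

\begin{claim}\label{cl:third}
Let $y$ be a substitute for $v_i$, and suppose that $i\notin D(R)$ or that $R$ is wide. If $y\sim v_m$, then $m\in\{i-1,i+1,i+2k\}$ modulo $4k$.
\end{claim}

\begin{proof}
Assume that $m$ is none of these indices.

First let $i\notin D(R)$. Take any $s\in D(R)$, represented so that $s<i<s+2k$. The half $v_s\ldots v_{s+2k}$ already contains the two neighbors $v_{i-1},v_{i+1}$ of $y$, so $m\equiv s-j\pmod{4k}$ with $0<j<2k$. Replace $v_i$ by $y$ and apply Lemma~\ref{lem:two}(ii) to the two halves. We get $j=i-s\pm1$ or $j=2k-(i-s)$; these are equalities because all the numbers lie in $\{0,\ldots,2k\}$. The second option gives $m\equiv i+2k$, which was excluded. Hence
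\[
i+m\equiv2s\pm1\pmod{4k}\qquad\text{for every }s\in D(R).
\]
Any two elements of $D(R)$ then differ by $0$ or $\pm1$ in $\mathbb Z_{2k}$, which is impossible in a frame.

Now let $i\in D(R)$, so that $R$ is wide. By symmetry, assume that $i\le m\le i+2k$. On the cycle $v_i\ldots v_{i+2k}v_i$, the vertex $v_m$ is at distance two from $v_{i+1}$. As $m\ne i+2k$, we have $m=i+3$. Since $R$ is wide, there is some $s\in D(R)\setminus\{i,i+1,i+2\}$. One of the halves at $s$ contains all three neighbors $v_{i-1},v_{i+1},v_{i+3}$ of $y$, contrary to Lemma~\ref{lem:two}(i).
\end{proof}

\begin{claim}\label{cl:next}
If $R$ is wide, $s\in D(R)$, and $x$ is a substitute for $v_{s+1}$, then $x\sim v_{s+1+2k}$.
\end{claim}

\begin{proof}
Let $s=0$, and assume that $x\not\sim v_{2k+1}$. Applying (F2) to $xv_0v_{2k}v_{2k+1}$ gives a path $Q=q_0\ldots q_{2k}$ from $v_0$ to $v_{2k}$ with $q_1=x$ and $q_{2k-1}=v_{2k+1}$. Let $y$ and $i$ be given by Lemma~\ref{lem:three} for $Q$ and the two halves at $0$.

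Then $y$ is a substitute for $v_i$ or for $v_{-i}$, and it has an inner neighbor on the other half. By Claim~\ref{cl:third}, its only neighbor on that half is $v_{2k+i}$ or $v_{2k-i}$, respectively. So the second path on which $y$ is a substitute is $Q$. Accordingly, one of
\[
y\,q_{i+1}\ldots q_{2k-1}\,v_{2k+2}\ldots v_{2k+i}\,y
\qquad\text{and}\qquad
y\,q_{i-1}\ldots q_1\,v_2\ldots v_{2k-i}\,y
\]
is a closed walk. Its length is $(2k-1-i)+(i-1)+1=2k-1$, a contradiction.
\end{proof}

Repeated use of Claim~\ref{cl:next} with $x=v_{s+1}$ shows that every wide frame is a ladder. Suppose that the lemma fails, and among the frames that are not ladders choose $R$ with $|D(R)|$ largest. Then $R$ is narrow, so after a rotation we have $\{-1,1\}\subseteq D(R)\subseteq\{-1,0,1\}$.

Apply (F1) to the vertices of the paths $v_1\ldots v_{2k-1}$ and $v_{2k+1}\ldots v_{4k-1}$, together with those of any $(2k+1)$-cycle. We obtain a vertex $y$ adjacent to at least three entries from the two paths. Each path lies in a half at $1$. By Lemma~\ref{lem:two}(i) and symmetry, we may assume that $y$ is a substitute for some $v_i$ with $2\le i\le2k-2$ and has a neighbor on the second path. Since $i\notin D(R)$, Claim~\ref{cl:third} gives $y\sim v_{i+2k}$.

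Replacing $v_i$ by $y$ therefore yields a frame $R'$ with $D(R')=D(R)\cup\{i\}$. By the choice of $R$, it is a ladder. But $v_i$ is a substitute for $y$ in $R'$, so Claim~\ref{cl:next}, applied to $R'$ with $s=i-1$, gives $v_i\sim v_{i+2k}$. This contradicts $i\notin D(R)$.
\end{proof}

\section{Vertices with one neighbor on a $(2k+1)$-cycle}\label{sec:one}

We next show that if a vertex sends just one edge to a $(2k+1)$-cycle, then this edge is a diagonal of a ladder.

\begin{lem}\label{lem:one}
Let $C=c_0c_1\ldots c_{2k}c_0$ be a cycle in $G$, and let $x$ be a vertex whose only neighbor on $C$ is $c_0$. Then $G$ contains a ladder $v_0\ldots v_{4k-1}v_0$ with
\[
v_{-1}=c_{-1},\qquad v_0=c_0,\qquad v_1=c_1,\qquad v_{2k}=x.
\]
\end{lem}

\begin{proof}
Let $\overline C=c_0c_{-1}\ldots c_{-2k}c_0$ be the reverse of $C$. By (F2), there are cycles $A=a_0\ldots a_{2k}a_0$ and $B=b_0\ldots b_{2k}b_0$ with
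\[
a_0a_1a_2=c_0c_1c_2,\qquad b_0b_1b_2=c_0c_{-1}c_{-2},\qquad a_{2k}=b_{2k}=x.
\]
Thus Lemma~\ref{lem:two}(ii) applies to the pair $(A,B)$, and Lemma~\ref{lem:two}(iii) applies to $(A,C)$ and $(B,\overline C)$. This remains true if, in either cycle of a pair, the vertex at one of the positions $3,\ldots,2k-1$ is replaced by a substitute.

Apply (F1) to the list whose three parts are
\[
c_0,\ldots,c_{2k};\qquad a_2,\ldots,a_{2k};\qquad b_2,\ldots,b_{2k}.
\]
The resulting vertex $y$ has at most two neighbors in each part. So it has two in at least two parts, and at least one in every part. The statement of the lemma is invariant under reversing $C$, so we may assume that $y$ has two neighbors in the second part. Then $y$ is a substitute for some $a_i$ with $3\le i\le2k-1$. Since $i\not\equiv0,\pm1\pmod{2k+1}$, we have
\begin{equation}\label{eq:disjoint}
\{i-1,i+1\}\cap\{-i-1,-i+1\}=\emptyset\quad\text{in }\mathbb Z_{2k+1}.
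\end{equation}

The pair $(A,C)$, with $y$ in place of $a_i$, shows that the neighbors of $y$ on $C$ are among $c_{i-1},c_{i+1}$. Suppose that $y$ had two neighbors in the third part. Then it would be a substitute for some $b_{i'}$ with $3\le i'\le2k-1$, and the pair $(A,B)$ would give $i'=i$. The pair $(B,\overline C)$ would then place the neighbors of $y$ on $C$ among $c_{-i-1},c_{-i+1}$, contrary to~\eqref{eq:disjoint}. Hence $y$ has two neighbors on $C$, and so it is a substitute for $c_i$.

Consider the closed walk
\[
R=v_0v_1\ldots v_{4k-1}v_0:=c_0\ldots c_{i-1}\,y\,a_{i+1}\ldots a_{2k}\,b_{2k-1}\ldots b_1b_0.
\]
It has the four prescribed vertices, and $0\in D(R)$. By Lemma~\ref{lem:frame}, it is enough to find an element of $D(R)$ in $\{2,\ldots,2k-2\}$.

If $i=2k-1$, then $v_{2k-2}=c_{-3}$ is adjacent to $v_{-2}=c_{-2}$, so $2k-2\in D(R)$.

If $i\le2k-2$, let $b_j$ be a neighbor of $y$. On $\overline C$, the vertex $y$ is a substitute at position $2k+1-i\in\{3,\ldots,2k-2\}$, so the pair $(B,\overline C)$ gives $j\equiv-i\pm1\pmod{2k+1}$. By~\eqref{eq:disjoint}, we have $j\not\equiv i\pm1$, and so the pair $(A,B)$ gives $j\equiv2k-i$. Thus $v_i=y$ is adjacent to $b_{2k-i}=v_{i+2k}$, and $i\in D(R)$.
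\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We first determine how a vertex can be joined to a ladder.

\begin{lem}\label{lem:attach}
If a vertex $x$ has a neighbor in a ladder $M$, then $N(x)\cap V(M)=N_M(v)$ for some $v\in V(M)$.
\end{lem}

\begin{proof}
Write $M=v_0\ldots v_{4k-1}v_0$ with $x\sim v_0$. We show that $x$ has a second neighbor on each half at $0$. If not, we may assume by symmetry that $v_0$ is its only neighbor on the cycle $v_0v_{2k}v_{2k+1}\ldots v_{4k-1}v_0$. Lemma~\ref{lem:one} gives a ladder $v'_0\ldots v'_{4k-1}v'_0$ with $v'_{-1}=v_{-1}$, $v'_1=v_{2k}$ and $v'_{2k}=x$. The vertex $w=v'_{2k+1}$ is adjacent to $x$ and to $v_{2k}$. It is not adjacent to $v_{-1}$, because the path $v'_{2k+1}\ldots v'_{4k-1}$ has length $2k-2$.

Apply (F2) to the walks $v_{-1}v_0v_{2k}w$ and $xv_0v_{2k}v_{2k+1}$. Together with a half of $M$, this gives three $(v_0,v_{2k})$-paths of length $2k$:
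\[
P_1=v_0v_{-1}\ldots wv_{2k},\quad
P_2=v_0v_1\ldots v_{2k-1}v_{2k},\quad
P_3=v_0x\ldots v_{2k+1}v_{2k}.
\]
For each $t$ modulo $3$, the first inner vertex of $P_t$ is adjacent to the last inner vertex of $P_{t+1}$. By Lemma~\ref{lem:three}, some $P_t$ and $P_{t+1}$ have a common substitute $y$ at the same position $i\in\{2,\ldots,2k-2\}$. Switching from $P_t$ to $P_{t+1}$ through $y$ joins those two adjacent vertices by a walk of length $2k-2$, a contradiction.

By Lemma~\ref{lem:two}(i), $x$ now has exactly three neighbors in $M$: the vertex $v_0$, one of $v_2,v_{2k-1}$, and one of $v_{-2},v_{2k+1}$. They cannot be $v_{-2},v_0,v_2$, since these lie in one half. The three remaining possibilities are $N_M(v_1)$, $N_M(v_{-1})$ and $N_M(v_{2k})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $G\in\mathcal G_{n,k}$ is not bipartite. A shortest odd cycle has no chord, so (F2), applied to four consecutive vertices of it, shows that $G$ contains a $(2k+1)$-cycle.

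If $G$ contains a ladder, let $H$ be one and put $r=3$. Otherwise, let $H$ be a $(2k+1)$-cycle and put $r=2$. In both cases $H$ is $r$-regular, and every copy $H'$ of $H$ in $G$ has the following property:
\begin{itemize}
\item[$(*)$] if $x$ has a neighbor in $H'$, then $N(x)\cap V(H')=N_{H'}(v)$ for some $v\in V(H')$.
\end{itemize}
In the first case this is Lemma~\ref{lem:attach}. In the second, Lemma~\ref{lem:one} shows that no vertex has exactly one neighbor on $H'$, and Lemma~\ref{lem:two}(i) gives $(*)$.

Let $X$ be the set of vertices with a neighbor in $H$. For $x\in X$, choose $\varphi(x)\in V(H)$ with $N(x)\cap V(H)=N_H(\varphi(x))$. Consider an edge $xy$ with $x\in X$. Replacing $\varphi(x)$ by $x$ in $H$ gives a ladder or a $(2k+1)$-cycle, respectively, and hence a copy $H'$ of $H$. By $(*)$, $y$ has exactly $r$ neighbors in $H'$. One of them is $x$, so $y$ has exactly $r-1\ge1$ neighbors in $H-\varphi(x)$. Thus $y\in X$, and $y$ has $r$ neighbors in $H$. The remaining one must be $\varphi(x)$, which means that $\varphi(x)\varphi(y)\in E(H)$.

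Since $G$ is connected, it follows that $X=V(G)$ and that $\varphi$ is a homomorphism from $G$ to $H$. As $H$ is isomorphic to a subgraph of $M_{4k}$, the theorem follows.
\end{proof}

\section{Concluding Remarks}\label{sec:remarks}

The minimum degree entered the proof only through (F1), and (F1) is preserved by adding edges. So every graph of odd girth at least $2k+1$ that satisfies (F1) is homomorphic to $M_{4k}$, whatever its degrees. This is in the spirit of the results of~\cite{LPR} for triangle-free graphs.

The proof also yields Theorem~\ref{thm:MS}. We have $\frac3{4k}>\frac4{6k-1}$, and by Lemma~\ref{lem:attach} no vertex of a graph $G\in\mathcal G_{n,k}$ has more than three neighbors in a ladder. If $\delta(G)>\frac{3n}{4k}$, then $G$ therefore contains no ladder, and the target $H$ above is $C_{2k+1}$.

Finally, as noted in~\cite{MS}, the bound in Theorem~\ref{thm:main} cannot be lowered. The $(6k-1)$-cycle with all chords between vertices at distance $2k$ is $4$-regular, has odd girth $2k+1$, and is not homomorphic to $M_{4k}$. For results and questions about smaller degrees, see Ebsen and Schacht~\cite{ES}.

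\begin{thebibliography}{99}

\bibitem{AES} B.~Andr\'asfai, P.~Erd\H{o}s and V.~T.~S\'os, On the connection between chromatic number, maximal clique and minimal degree of a graph, {\it Discrete Math.} 8 (1974), 205--218.

\bibitem{BR} S.~Brandt and E.~Ribe-Baumann, Graphs of odd girth 7 with large degree, {\it Electron. Notes Discrete Math.} 34 (2009), 89--93.

\bibitem{CJK} C.~C.~Chen, G.~P.~Jin and K.~M.~Koh, Triangle-free graphs with large degree, {\it Combin. Probab. Comput.} 6 (1997), 381--396.

\bibitem{ES} O.~Ebsen and M.~Schacht, Homomorphism thresholds for odd cycles, {\it Combinatorica} 40 (2020), 39--62.

\bibitem{H} R.~H\"aggkvist, Odd cycles of specified length in non-bipartite graphs, in: {\it Graph Theory (Cambridge, 1981)}, North-Holland, 1982, 89--99.

\bibitem{HJ} R.~H\"aggkvist and G.~Jin, Graphs with odd girth at least seven and high minimum degree, {\it Graphs Combin.} 14 (1998), 351--362.

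\bibitem{J} G.~Jin, Triangle-free graphs with high minimal degrees, {\it Combin. Probab. Comput.} 2 (1993), 479--490.

\bibitem{LS} S.~Letzter and R.~Snyder, The homomorphism threshold of $\{C_3,C_5\}$-free graphs, {\it J. Graph Theory} 90 (2019), 83--106.

\bibitem{LW} X.~Lu and S.~Wang, On the structure of dense graphs with given odd girth, arXiv:2607.04323 (2026).

\bibitem{LPR} T.~\L uczak, J.~Polcyn and C.~Reiher, Strong Brandt--Thomass\'e theorems, arXiv:2406.10745 (2024).

\bibitem{MS} S.~Messuti and M.~Schacht, On the structure of graphs with given odd girth and large minimum degree, {\it J. Graph Theory} 80 (2015), 69--81.

\end{thebibliography}

\end{document}
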